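\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\DNR}{DNR}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{A strong law of minimal subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Martin-L\"of random set has an infinite subset of minimal Turing degree. Given any computable, nondecreasing, unbounded function $h$, the subset can be chosen so that every set $Z$ it computes satisfies $C(Z\restrict n\mid n)\le h(n)+O(1)$. In particular, it computes no set of positive effective packing dimension. Martin-L\"of random instances of Ramsey's theorem and of Hindman's theorem have solutions of the same kind, and one minimal degree can serve countably many random sets at once.
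\end{abstract}

\section{Introduction}

An infinite subset $Y$ of a 1-random (Martin-L\"of random) set $X$ cannot be computable. It even computes a diagonally nonrecursive ($\DNR$) function \cite{K:MRL,GM}. How little else can $Y$ compute?

Kjos-Hanssen \cite{K:law} showed that if $X$ is Schnorr 2-random, then $Y$ can be chosen to compute no 1-random set, and he asked whether 1-randomness of $X$ is enough. Kjos-Hanssen and Liu \cite{KL} proved that it is. Their subset computes no set of positive effective Hausdorff dimension, so each set it computes has infinitely many highly compressible initial segments. For wider classes of sets $X$, there are theorems giving subsets that avoid a cone or the PA degrees \cite{MP,HLL}.

In this article we shall show that, for every 1-random $X$, the degree of $Y$ can be as small as a nonzero degree can be. Every set computable from our $Y$ is either computable or computes $Y$. Moreover, \emph{all} initial segments of such a set are nearly trivial: given their length $n$, they can be described with $h(n)+O(1)$ bits, where the computable function $h$ is prescribed and may tend to infinity as slowly as we please (Theorem~\ref{law}). Either property implies the law of \cite{K:law}, since the two halves of a 1-random set are Turing incomparable and incompressible. The second property strengthens the theorem of \cite{KL} from Hausdorff dimension to packing dimension.

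The largeness of $X$ alone does not account for these conclusions. Both fail for some Kurtz random sets and for some sets of density $1/2$, even if subsets of the complement are allowed (Proposition~\ref{fails}). So they cannot come from a basis theorem for the pigeonhole principle such as Liu's \cite{Liu:cone}.

The closest earlier constructions are those of $\DNR$ functions of minimal degree, by Kumabe and Lewis \cite{KumabeLewis}, by Khan and Miller \cite{KM} relative to any oracle, and by Liu \cite{Liu:which,Liu:coding} with much smaller bounds. Liu \cite{Liu:coding} also obtains a minimal degree of effective Hausdorff dimension one. Combining \cite{KM} with \cite{GM} and a zero-one law, one can find subsets of minimal degree in almost every set. For a given 1-random set this route is closed: for every oracle there is a function that is $\DNR$ relative to it and computes no infinite subset of the given set (Proposition~\ref{nodnr}).

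The difficulty is that the earlier constructions avoid a set of strings that is negligible in every bushy tree used. A random set removes half the branches at each node, and it misses some very bushy trees altogether. Our key step is Lemma~\ref{transfer}: a bushy tree that is \emph{found first} by a computable search is too simple for a 1-random set to miss. We arrange the forcing so that each node is involved in few searches. The bushy tree lemmas, the general shape of the conditions and the method of delayed splitting come from \cite{KumabeLewis,KM,Liu:which,Liu:coding}. Viewing a random set as a Galton--Watson tree is the idea of \cite{K:law}.

\section{Bushy trees}

We write $\sigma\subseteq\tau$ if the string $\tau\in\omega^{<\omega}$ extends $\sigma$. The strings $\sigma*k$, $k\in\omega$, are the \emph{children} of $\sigma$. A \emph{tree} is a nonempty set of strings closed under initial segments. For any set of strings $S$, we let $[S]$ be the set of $g\in\omega^\omega$ such that $g\restrict m\in S$ for all large $m$.

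Turing functionals $\Phi$ are $\{0,1\}$-valued. We let $\Phi^\sigma$ be the binary string computed with oracle $\sigma$ in $|\sigma|$ steps. Thus $\Phi^\sigma$ is computable from $\sigma$, is monotone in $\sigma$, and has length at most $|\sigma|$. Plain and prefix-free Kolmogorov complexity are denoted by $C$ and $K$, and finite sets are coded by canonical indices. An \emph{order function} is a computable, nondecreasing, unbounded function $h:\omega\to\omega$. For background on randomness see \cite{DH}.

\begin{df}
A \emph{bush above $\sigma$} is a finite set $U$ of extensions of $\sigma$ such that $\sigma\in U$, and $\lambda\in U$ whenever $\sigma\subseteq\lambda\subseteq\rho\in U$. Its \emph{leaves} are its maximal elements. Given $r:\omega\to(0,\infty)$, the bush is \emph{$r$-bushy} if each $\rho\in U$ that is not a leaf has at least $r(|\rho|)$ children in $U$.

A set of strings $A$ is \emph{$r$-big above $\sigma$} if some $r$-bushy bush above $\sigma$ has all its leaves in $A$. Otherwise $A$ is \emph{$r$-small above $\sigma$}.
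\end{df}

Only the values $r(\ell)$ with $\ell\ge|\sigma|$ matter here. The bush $\{\sigma\}$ is $r$-bushy for every $r$, and the empty set is always small.

\begin{lem}[see \cite{KumabeLewis,KM}]\label{basic}\leavevmode
\begin{enumerate}
\item[(1)] If $A_1\cup\dots\cup A_k$ is $(r_1+\dots+r_k)$-big above $\sigma$, then some $A_i$ is $r_i$-big above $\sigma$.
\item[(2)] If $A$ is $r$-big above $\sigma$, and $B_\lambda$ is $r$-big above $\lambda$ for each $\lambda\in A$, then $\bigcup_{\lambda\in A}B_\lambda$ is $r$-big above $\sigma$.
\item[(3)] If $B$ is $r$-small above $\sigma$, then $\sigma\notin B$, and $B$ is $r$-big above fewer than $r(|\sigma|)$ children of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use induction on the height of a witnessing bush. If $\sigma$ is a leaf, it lies in some $A_i$. Otherwise, label each child of $\sigma$ in the bush with an $i$ such that $A_i$ is $r_i$-big above it. Some label $i$ occurs at least $r_i(|\sigma|)$ times. For (2), attach a witness for $B_\lambda$ to each leaf $\lambda$ of a witness for $A$. For (3), witnesses above $r(|\sigma|)$ or more children would combine into a witness above $\sigma$.
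\end{proof}

\begin{df}
Two sets of strings $A$ and $B$ are \emph{$\Phi$-split} if $\Phi^\rho$ and $\Phi^\lambda$ are incomparable for all $\rho\in A$ and $\lambda\in B$. The functional $\Phi$ is \emph{$R$-rich on $S$} if for every $\tau\in S$,
\begin{enumerate}
\item[(i)] for each $n$, the set $\{\rho\in S:|\Phi^\rho|\ge n\}$ is $R$-big above $\tau$, and
\item[(ii)] there are two $\Phi$-split subsets of $S$ that are both $R$-big above $\tau$.
\end{enumerate}
\end{df}

The next lemma is a form of the splitting lemma of \cite{KumabeLewis,KM}. We prove it by taking a median.

\begin{lem}\label{split}
Let $\Phi$ be $R$-rich on $S$ and let $r\le R$. For $1\le i\le p$, let $D_i\subseteq S$ be $r$-big above $\tau_i$. Then there are pairwise $\Phi$-split sets $E_1,\dots,E_p\subseteq S$ such that $E_i$ is $2^{-p}r$-big above $\tau_i$ and each member of $E_i$ extends a member of $D_i$.
\end{lem}

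\begin{proof}
First consider two sets $D,D'\subseteq S$, where $D$ is $t$-big above $\tau$, $D'$ is $t'$-big above $\tau'$, and $t,t'\le R$. We may take them to be finite. We shall find $\Phi$-split sets $E,E'\subseteq S$, consisting of extensions of members of $D$ and $D'$ respectively, such that $E$ is $t/2$-big above $\tau$ and $E'$ is $t'/2$-big above $\tau'$.

For each $\lambda\in D$, use (ii) to choose finite $\Phi$-split sets $\Delta_{\lambda,0},\Delta_{\lambda,1}\subseteq S$ of extensions of $\lambda$, both $R$-big above $\lambda$. Let $v$ bound $|\Phi^\rho|$ for $\rho$ in all these sets. Using (i), replace each member of these sets and of $D'$ by a finite $R$-big set of extensions $\rho\in S$ with $|\Phi^\rho|\ge v$. By Lemma~\ref{basic}(2), each set remains as big as it was. Put $\val(\rho)=\Phi^\rho\restrict v$. Then $\val$ takes disjoint sets of values on $\Delta_{\lambda,0}$ and $\Delta_{\lambda,1}$.

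Order $2^v$ lexicographically, and let $z$ be least such that
\[
D'_{\le z}=\{\rho\in D':\val(\rho)\le z\}
\]
is $t'/2$-big above $\tau'$. The similarly defined set $D'_{<z}$ is $t'/2$-small above $\tau'$. By Lemma~\ref{basic}(1), $D'_{\ge z}$ is therefore $t'/2$-big above $\tau'$.

For each $\lambda\in D$, choose one of $\Delta_{\lambda,0},\Delta_{\lambda,1}$ on which $\val$ omits $z$. The union $W$ of the chosen sets is $t$-big above $\tau$. Hence $W_{<z}$ or $W_{>z}$ is $t/2$-big above $\tau$. Take $(E,E')=(W_{<z},D'_{\ge z})$ in the first case and $(E,E')=(W_{>z},D'_{\le z})$ in the second.

Now apply this to each pair of indices in turn. Sets that are $\Phi$-split remain so when their members are discarded or extended. Each index occurs in $p-1$ pairs, so its bushiness is halved $p-1$ times.
\end{proof}

\section{Minimal paths through thick trees}

The trees that interest us are not computable. We shall only know that they contain a fair share of every set of children that is large compared to its complexity.

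\begin{df}
Let $\pi$ be a computable function from $\omega$ to the positive integers. A tree $G\subseteq\omega^{<\omega}$ is \emph{$\pi$-thick} if for all $\sigma\in G$ and all finite $F\subseteq\omega$,
\[
|F|\ge\pi(|\sigma|)\,K(\sigma,F)\quad\Longrightarrow\quad
|\{k\in F:\sigma*k\in G\}|\ge\frac{|F|}{\pi(|\sigma|)}.
\]
It is \emph{thick} if it is $\pi$-thick for some such $\pi$.
\end{df}

\begin{df}
Let $h$ be an order function. A set or function $Y$ is \emph{$h$-compressible} if for every set $Z\le_T Y$ there is a constant $c$ such that $C(Z\restrict n\mid n)\le h(n)+c$ for all $n$.
\end{df}

\begin{thm}\label{basis}
For every thick tree $G$ and every order function $h$, there is an $h$-compressible path $g\in[G]$ of minimal Turing degree.
\end{thm}

For the rest of this section, fix $h$ and a $\pi$-thick tree $G$. We begin by setting up a scale of bushiness.

Let $\hat h$ be a strictly increasing computable function with $h(\hat h(x))\ge x$. Put $H(x)=2^{\hat h(x)}$, so that $H(x)\ge2^x$, and let $H^{(j)}$ denote the $j$th iterate of $H$. We define computable sequences $c_m$ and $N(m)$ by recursion. Given $N(i)$ for $i<m$, let $P_m=\prod_{i<m}N(i)$, and let $\mc N_m$ be the set of the $P_m$ strings $\rho$ of length $m$ with $\rho(i)<N(i)$ for all $i<m$. Choose $c_m$ so large that
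\begin{align}
c_m&\ge16\,\pi(m)(m+1)P_m,\label{c1}\\
x&\ge\pi(m)\,K(\rho,\{0,\dots,x-1\})\qquad\text{for all $x\ge c_m$ and $\rho\in\mc N_m$.}\label{c2}
\end{align}
This can be done computably, since the complexity in \eqref{c2} is at most an absolute constant times $\log(x+\#\rho+2)$, where $\#\rho$ is the code of $\rho$. Let $N(m)=H^{(m)}(c_m)$ and $\mc N=\bigcup_m\mc N_m$.

For rational $\alpha\in(0,1]$, define
\[
b_\alpha(m)=H^{(\lfloor\alpha m\rfloor)}(c_m).
\]
If $\alpha<\beta$, then $c_m\le b_\alpha(m)\le b_\beta(m)\le N(m)$ for all $m$, and
\begin{equation}\label{gap}
4\pi(m)\,b_\alpha(m)\le b_\alpha(m)^2\le H^{(3)}(b_\alpha(m))\le b_\beta(m)\qquad\text{for all large $m$.}
\end{equation}

\begin{df}\label{cond}
A \emph{condition} is a quadruple $(T,S,\alpha,\beta)$, where $0<\alpha<\beta\le1$ are rational and the following hold.
\begin{enumerate}
\item[(1)] $T\subseteq\mc N$ is computably enumerable (c.e.).
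\item[(2)] $S\subseteq T\cap G$ has a least element $\sigma$, the \emph{stem}, and $\lambda\in S$ whenever $\sigma\subseteq\lambda\subseteq\rho\in S$.
\item[(3)] Each $\rho\in S$ has at least $b_\beta(|\rho|)$ children in $S$.
\item[(4)] Each $\rho\in S$ has fewer than $b_\alpha(|\rho|)$ children in $(T\cap G)\setminus S$.
\end{enumerate}
A condition $(T',S',\alpha',\beta')$ \emph{extends} $(T,S,\alpha,\beta)$ if $S'\subseteq S$.
\end{df}

The set $S$ need not be effective in any way. Clause (4) says nothing about the children outside $G$, which may be the majority.

For $\tau\in S$, replacing $S$ by $\{\rho\in S:\rho\supseteq\tau\}$ gives an extension. We call this \emph{moving the stem} to $\tau$. It lets us assume that any finitely many instances of \eqref{gap} hold at all lengths from the stem on.

Conditions exist. By \eqref{c2} and thickness, each $\rho\in G\cap\mc N$ has at least $N(|\rho|)/\pi(|\rho|)$ children in $G\cap\mc N$. So we may take $T=\mc N$, $\alpha=1/4$ and $\beta=1/2$, with $S$ the part of $G\cap\mc N$ above a sufficiently long member.

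\begin{lem}\label{prune}
Let $(T,S,\alpha,\beta)$ be a condition and let $\alpha<\gamma<\beta$. If $B$ is $b_\gamma$-small above some $\tau\in S$, then there is an extension $(T,S',\alpha',\beta')$ with $S'\cap B=\varnothing$.
\end{lem}

\begin{proof}
Let $S'$ consist of those $\rho\in S$ extending $\tau$ such that $B$ is $b_\gamma$-small above every $\lambda$ with $\tau\subseteq\lambda\subseteq\rho$. By Lemma~\ref{basic}(3), $S'$ is disjoint from $B$, and each $\rho\in S'$ has fewer than $b_\gamma(|\rho|)$ children in $S\setminus S'$. So $\rho$ has more than $(b_\beta-b_\gamma)(|\rho|)\ge0$ children in $S'$, and fewer than $(b_\alpha+b_\gamma)(|\rho|)$ children in $(T\cap G)\setminus S'$. Choose $\gamma<\alpha'<\beta'<\beta$. By \eqref{gap}, we obtain a condition after moving the stem far enough.
\end{proof}

Computable searches can take place only in $T$, whereas our path has to stay in $S$. The following lemma connects the two.

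\begin{lem}[Transfer Lemma]\label{transfer}
Let $(T,S,\alpha,\beta)$ be a condition and let $\alpha<\gamma\le1$. Let $U$ be a partial computable function, defined on some pairs $(\tau,j)$ with $j\le|\tau|$, such that each value $U(\tau,j)$ is a bush above $\tau$ contained in $T$. Then there is an $m_0$ with the following property.

Suppose that $\tau\in S$, that $|\tau|\ge m_0$, and that $U(\tau,j)$ is defined and $r$-bushy, where $r(\ell)\ge b_\gamma(\ell)$ for $\ell\ge|\tau|$. Then the leaves of $U(\tau,j)$ that lie in $S$ form an $r/(2\pi)$-big set above $\tau$.
\end{lem}

\begin{proof}
Let $\rho\in U(\tau,j)\cap S$ be a string of length $\ell$ that is not a leaf of $U(\tau,j)$, and let $F=\{k:\rho*k\in U(\tau,j)\}$. The pair $(\rho,F)$ is computable from $\rho$ and the two numbers $|\tau|,j\le\ell$. Since $\rho\in\mc N_\ell$, we get
\[
K(\rho,F)\le a\log\bigl((\ell+2)P_\ell\bigr),
\]
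where the constant $a$ does not depend on $\tau$, $j$ or $\rho$. If $m_0$ is large enough, the right-hand side is at most $(\ell+1)P_\ell$ for all $\ell\ge m_0$. By \eqref{c1},
\[
|F|\ge b_\gamma(\ell)\ge c_\ell\ge\pi(\ell)K(\rho,F).
\]
Thus at least $|F|/\pi(\ell)$ children of $\rho$ in $U(\tau,j)$ lie in $G$. They also lie in $T$, so fewer than $b_\alpha(\ell)$ of them are outside $S$. By \eqref{gap}, we may take $m_0$ so large that $b_\alpha(\ell)\le b_\gamma(\ell)/(2\pi(\ell))$ for $\ell\ge m_0$. Then $\rho$ has at least $|F|/(2\pi(\ell))$ children in $U(\tau,j)\cap S$.

It follows that $U(\tau,j)\cap S$ is an $r/(2\pi)$-bushy bush above $\tau$, and that its leaves are leaves of $U(\tau,j)$.
\end{proof}

The restriction $j\le|\tau|$ limits what can be transferred. A search above a fixed $\tau$ for $n$ bits of output has the unbounded parameter $n$, and the bush it finds may contain no child of $\tau$ in $G$. For this reason, the next proof decides convergence inside $S$ but splitting inside $T$.

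\begin{lem}\label{cases}
Let $\Phi$ be a Turing functional. Every condition has an extension $(T,S,\alpha,\beta)$ for which one of the following holds.
\begin{enumerate}
\item[(1)] For all $g\in[S]$, $\Phi^g$ is partial or computable.
\item[(2)] For some rational $\delta\in(\alpha,\beta)$, $\Phi$ is $b_\delta$-rich on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $(T,S,\alpha,\beta)$, choose rationals $\alpha<\delta<\eta<\zeta<\beta$. On input $\tau$, search for two $b_\eta$-bushy bushes above $\tau$, contained in $T$, whose sets of leaves are $\Phi$-split. Let $U(\tau,0)$ and $U(\tau,1)$ be the first pair found.

Move the stem beyond the number $m_0$ that Lemma~\ref{transfer} gives for $U$, with $\gamma=\eta$. Move it also far enough that $3b_\eta\le b_\zeta$ and $b_\delta\le b_\eta/(2\pi)$ from there on.

\medskip\noindent\emph{Case 1.} For some $n$, the set $B=\{\rho\in S:|\Phi^\rho|\ge n\}$ is $b_\zeta$-small above some $\tau\in S$.

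By Lemma~\ref{prune}, some extension avoids $B$. Along its paths $\Phi$ is partial.

\medskip\noindent\emph{Case 2.} Case 1 fails, and the search fails for some $\tau\in S$.

Call a binary string $z$ \emph{attained} if there is a $b_\eta$-bushy bush above $\tau$, contained in $T$, such that $\Phi^\lambda\supseteq z$ for all its leaves $\lambda$. The attained strings form a c.e.\ set that contains the empty string. Since the search fails, any two of them are comparable. For the same reason, if $z$ is attained, then
\[
I(z)=\{\rho\in S:\Phi^\rho\text{ is incomparable with }z\}
\]
is $b_\eta$-small above $\tau$. Here we use that a bush above $\tau$ with leaves in $S$ is contained in $S$, and hence in $T$.

Let $z$ be attained. The set $\{\rho\in S:|\Phi^\rho|>|z|\}$ is $3b_\eta$-big above $\tau$. It is covered by $I(z)$ and the two sets $\{\rho\in S:\Phi^\rho\supseteq z*i\}$, $i<2$. By Lemma~\ref{basic}(1), $z*0$ or $z*1$ is attained. Thus the union $Z$ of the attained strings is an infinite computable sequence.

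The sets $I(Z\restrict n)$ increase with $n$, and bushes are finite. So $\bigcup_nI(Z\restrict n)$ is $b_\eta$-small above $\tau$, and by Lemma~\ref{prune} some extension avoids it. Along each path $g$ of this extension, $\Phi^g$ is partial or equal to $Z$.

\medskip\noindent\emph{Case 3.} Otherwise.

The failure of Case 1 gives clause (i) of $b_\delta$-richness. For each $\tau\in S$, the bushes $U(\tau,0)$ and $U(\tau,1)$ are defined. By Lemma~\ref{transfer}, their leaves in $S$ form two $\Phi$-split sets that are $b_\delta$-big above $\tau$. This is clause (ii).
\end{proof}

It remains to treat alternative (2). Fix a condition $(T,S,\alpha,\beta)$ and rationals $\alpha<\gamma<\delta<\beta$ such that $\Phi$ is $b_\delta$-rich on $S$. Define
\[
p(m)=b_\gamma(m),\qquad n_m=\hat h(p(m)),\qquad
r_m(\ell)=\frac{b_\delta(\ell)}{\prod_{i<m}\bigl(2\pi(\ell)\,2^{n_i+p(i)}\bigr)}.
\]
By \eqref{c1}, the sequences $p(m)$ and $n_m$ are strictly increasing, and $n_m>m$.

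We shall choose the children of a node of length $m$ while keeping $r_{m+1}$-bushy bushes in reserve above them. The reserve shrinks at each step, but the nodes of length $\ell$ are affected by only $\ell+1$ steps.

\begin{lem}\label{room}
For all large $\ell$ and all $m\le\ell+1$, we have $r_m(\ell)\ge p(\ell)$.
\end{lem}

\begin{proof}
Put $x=p(\ell)$ and $y=H(x)$. By \eqref{c1}, $2\pi(\ell)\le x$ and $\ell+1\le x$, and $y\ge16$. For $i\le\ell$ we have $2^{n_i}\le y$ and $2^{p(i)}\le y$. Hence
\[
x\prod_{i<m}\bigl(2\pi(\ell)\,2^{n_i+p(i)}\bigr)\le x\,y^{3x}\le y^{4y}\le2^{2^y}\le H^{(3)}(x).
\]
By \eqref{gap}, this is at most $b_\delta(\ell)$ for large $\ell$.
\end{proof}

\begin{df}\label{const}\emph{The Construction.}
The input is a string $\sigma_0\in T$. Declare $\sigma_0$ \emph{active} and put $A_{\sigma_0}=\{\sigma_0\}$.

Suppose that a string $\sigma$ of length $m$ has become active, with bush $A_\sigma$. Search for a binary string $z_\sigma$ of length $n_m$, for $p(m)$ distinct children $\tau$ of $\sigma$, and for an $r_{m+1}$-bushy bush $A_\tau\subseteq T$ above each of these children, such that
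\begin{enumerate}
\item[(a)] each leaf of $A_\tau$ extends a leaf of $A_\sigma$;
\item[(b)] $\Phi^\lambda\supseteq z_\sigma$ for each leaf $\lambda$ of $A_\tau$;
\item[(c)] for distinct chosen children $\tau$ and $\tau'$, the sets of leaves of $A_\tau$ and $A_{\tau'}$ are $\Phi$-split.
\end{enumerate}
Use the first objects found, and declare the $p(m)$ children active. If the search does not end, then no child of $\sigma$ becomes active.

Let $T'\subseteq T$ be the c.e.\ set of strings that become active.

\noindent\emph{End of Construction.}
\end{df}

The Construction is uniform in $\sigma_0$ and does not refer to $S$. Given $\sigma$ and $j\le|\sigma|$, run it on input $\sigma\restrict j$. If $\sigma$ becomes active, let $U_1(\sigma,j)=A_\sigma$. If the search at $\sigma$ then succeeds, let $U_2(\sigma,j)$ consist of $\sigma$ and its active children. Both $U_1$ and $U_2$ are partial computable.

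Fix a rational $\beta'$ with $\alpha<\beta'<\gamma$. Now choose $\sigma_0\in S$ so long that Lemma~\ref{transfer} applies to $U_1$ and $U_2$ above $\sigma_0$, and that Lemma~\ref{room} and the inequality $b_{\beta'}\le p/(2\pi)$ hold at all lengths $\ell\ge|\sigma_0|$. Run the Construction on this $\sigma_0$, and put $S'=T'\cap S$.

\begin{lem}\label{alive}
The search succeeds at every $\sigma\in S'$, and $(T',S',\alpha,\beta')$ is a condition.
\end{lem}

\begin{proof}
Let $\sigma\in S'$ have length $m$. The bush $A_\sigma=U_1(\sigma,|\sigma_0|)$ is $r_m$-bushy. By Lemmas~\ref{room} and~\ref{transfer}, the set $D$ of its leaves in $S$ is $r_m/(2\pi)$-big above $\sigma$. By richness and Lemma~\ref{basic}(2), so is
\[
\{\rho\in S:\rho\text{ extends a member of }D\text{ and }|\Phi^\rho|\ge n_m\}.
\]
Partition this set according to the value of $\Phi^\rho\restrict n_m$, and put
\[
s=\frac{r_m}{2\pi\,2^{n_m}}=2^{p(m)}r_{m+1}.
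\]
Lemma~\ref{basic}(1) gives a binary string $z$ of length $n_m$ and an $s$-bushy bush $V\subseteq S$ above $\sigma$, each of whose leaves $\lambda$ extends a member of $D$ and has $\Phi^\lambda\supseteq z$.

Since $|\Phi^\sigma|\le m<n_m$, the string $\sigma$ is not a leaf of $V$. It therefore has at least $s(m)\ge r_{m+1}(m)\ge p(m)$ children in $V$. Choose $p(m)$ of them. Above each one, the leaves of $V$ form an $s$-big set, and $s\le b_\delta$. Lemma~\ref{split} now gives $r_{m+1}$-bushy bushes above these children that are contained in $S\subseteq T$ and satisfy (a)--(c), with $z$ as $z_\sigma$. So the search succeeds.

The objects that the search finds need not be the ones just exhibited, and they need not lie in $S$. However, Lemma~\ref{transfer} applied to $U_2(\sigma,|\sigma_0|)$ shows that at least $p(m)/(2\pi(m))\ge b_{\beta'}(m)$ of the active children of $\sigma$ are in $S$. This proves clause (3) of Definition~\ref{cond}. Clause (4) holds because $(T'\cap G)\setminus S'\subseteq(T\cap G)\setminus S$. Clauses (1) and (2) are immediate.
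\end{proof}

\begin{lem}\label{decode}
If $g\in[T']$, then $\Phi^g$ is total, $g\le_T\Phi^g$, and
\[
C(\Phi^g\restrict n\mid n)\le h(n)+O(1).
\]
\end{lem}

\begin{proof}
We first check that $g$ extends a leaf of $A_{g\restrict m}$ for each $m\ge|\sigma_0|$. Take $m'$ larger than the length of every member of $A_{g\restrict m}$. A leaf of $A_{g\restrict m'}$ extends $g\restrict m'$, and by repeated use of (a) it also extends a leaf $\lambda$ of $A_{g\restrict m}$. As $|\lambda|<m'$, we have $\lambda\subseteq g$.

By (b), it follows that $\Phi^g\supseteq z_{g\restrict m}$ for all $m\ge|\sigma_0|$. In particular, $\Phi^g$ is total.

To compute $g$ from $\Phi^g$, suppose that $g\restrict m$ is known. Run the Construction until the active children of $g\restrict m$ and their bushes appear. The child $\tau=g\restrict(m+1)$ has a leaf $\lambda$ in $A_\tau$ with $\Phi^\lambda\subseteq\Phi^g$. By (c), no other active child does. This identifies $g\restrict(m+1)$.

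Finally, suppose that $n_{m-1}<n\le n_m$ and $m>|\sigma_0|$. The number $m$ is computable from $n$. There are at most $P_{m-1}\,p(m-1)\le p(m-1)^2$ active strings of length $m$. From $n$ and the position of $g\restrict m$ in their enumeration, we can compute $z_{g\restrict m}$, and hence $\Phi^g\restrict n$. Therefore
\[
C(\Phi^g\restrict n\mid n)\le2\log p(m-1)+O(1)\le h(n)+O(1),
\]
since $h(n)\ge h(n_{m-1})\ge p(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Build a sequence of conditions, each extending the previous one. At step $e$, first move the stem to one of its children that is not an initial segment of the $e$th partial computable function. Then apply Lemma~\ref{cases} to the $e$th Turing functional. If alternative (2) holds, extend further to the condition of Lemma~\ref{alive}.

The union $g$ of the stems is noncomputable. It lies in $[S]$ for every condition $(T,S,\alpha,\beta)$ of the sequence, so $g\in[G]$. Let $Z=\Phi_e^g$ be a set. If alternative (1) held at step $e$, then $Z$ is computable, and $C(Z\restrict n\mid n)=O(1)$. Otherwise Lemma~\ref{decode} shows that $g\le_TZ$ and $C(Z\restrict n\mid n)\le h(n)+O(1)$.
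\end{proof}

\section{A law of minimal subsets}

We now show that the Galton--Watson tree determined by a 1-random set is thick. Probabilities refer to the fair-coin measure on $2^\omega$. We use Solovay's characterization of randomness (see \cite{DH}): a 1-random set belongs to only finitely many members of a c.e.\ family of clopen sets whose measures have a finite sum.

\begin{lem}\label{gw}
Let $q$ be a computable function from $\omega$ to the positive rationals, and put $\pi_0(m)=\lceil8/q(m)\rceil$. For nonempty strings $\tau$, let $\mc E_\tau\subseteq2^\omega$ be uniformly computable clopen sets. Suppose that for each $\sigma$, the events $\mc E_{\sigma*k}$, $k\in\omega$, are independent and have probability at least $q(|\sigma|)$. Let $X$ be 1-random.
\begin{enumerate}
\item[(1)] For all but finitely many pairs $(\sigma,F)$ with $|F|\ge\pi_0(|\sigma|)K(\sigma,F)$, there are at least $|F|/\pi_0(|\sigma|)$ numbers $k\in F$ with $X\in\mc E_{\sigma*k}$.
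\item[(2)] The tree $G_X=\{\sigma:X\in\mc E_\tau\text{ for all nonempty }\tau\subseteq\sigma\}$ is thick.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs with $|F|\ge\pi_0(|\sigma|)K(\sigma,F)$ form a c.e.\ set. For such a pair, let $\mc V_{\sigma,F}$ be the clopen event that fewer than $|F|/\pi_0(|\sigma|)$ of the events $\mc E_{\sigma*k}$, $k\in F$, occur. The expected number that occur is some $\mu\ge8|F|/\pi_0(|\sigma|)$. By the Chernoff bound, the probability that at most $\mu/2$ occur is at most $e^{-\mu/8}$. So $\mc V_{\sigma,F}$ has probability at most
\[
e^{-|F|/\pi_0(|\sigma|)}\le2^{-K(\sigma,F)}.
\]
These bounds have sum at most $1$, which proves (1).

For (2), let $a$ be a positive integer larger than $|F|$ for each of the finitely many exceptional pairs. Since $K(\sigma,F)\ge1$, no exceptional pair satisfies $|F|\ge a\pi_0(|\sigma|)K(\sigma,F)$. Hence $G_X$ is $a\pi_0$-thick.
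\end{proof}

Fix a computable bijection $\sigma\mapsto\#\sigma$ from strings to numbers. For $g\in\omega^\omega$ and an infinite computable set $M$, the set $\{\#(g\restrict m):m\in M\}$ is Turing equivalent to $g$.

\begin{thm}[Law of Minimal Subsets]\label{law}
Let $h$ be an order function. Every 1-random set $X$ has an infinite subset $Y$ of minimal Turing degree such that each set $Z\le_TY$ satisfies
\[
C(Z\restrict n\mid n)\le h(n)+O(1).
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{gw} to the events $\mc E_\tau=\{W:\#\tau\in W\}$, with $q=1/2$. Theorem~\ref{basis} gives an $h$-compressible path $g\in[G_X]$ of minimal degree. Let $Y=\{\#(g\restrict m):m\ge1\}$. Then $Y\subseteq X$ and $Y\equiv_Tg$.
\end{proof}

The effective packing dimension of $Z$ is $\limsup_nK(Z\restrict n)/n$, while the effective Hausdorff dimension is the corresponding $\liminf$. Taking $h(n)=\lfloor\log(n+1)\rfloor$ gives $K(Z\restrict n)=O(\log n)$, and hence the following.

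\begin{cor}
Every 1-random set has an infinite subset of minimal degree that computes no set of positive effective packing dimension.
\end{cor}

The same proof handles random instances of Ramsey-type theorems. A subset of an infinite computable set is called 1-random if it is 1-random under a computable identification of that set with $\omega$.

\begin{cor}
Let $h$ be an order function.
\begin{enumerate}
\item[(1)] For $n\ge1$, every 1-random $2$-coloring of $[\omega]^n$ has, in each color, an infinite homogeneous set that is $h$-compressible and of minimal degree.
\item[(2)] Every 1-random set contains all nonempty finite sums of distinct members of some infinite $h$-compressible set of minimal degree.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mc F$ be an infinite computable family of nonempty finite sets, and let $X$ be a 1-random subset of $\mc F$. Let $\mc E_\tau$ be the event that the random subset contains every $u\in\mc F$ with
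\[
\#\tau\in u\subseteq\{\#\rho:\varnothing\ne\rho\subseteq\tau\}.
\]
If $|\sigma|=m$, then $\mc E_{\sigma*k}$ prescribes at most $2^m$ bits, and different values of $k$ involve disjoint sets of bits. So Lemma~\ref{gw} applies with $q(m)=2^{-2^m}$. Let $g\in[G_X]$ be given by Theorem~\ref{basis}, and let $Y=\{\#(g\restrict m):m\ge1\}$. Every member of $\mc F$ contained in $Y$ belongs to $X$.

For (1), take $\mc F=[\omega]^n$, and let $X$ be either color class. For (2), let $\mc F$ consist of all nonempty finite sets, identified with the positive integers by binary expansion, and use the set $\{2^y:y\in Y\}$.
\end{proof}

\begin{cor}
Let $h$ be an order function and let $X_0,X_1,\dots$ be 1-random sets. There is a single minimal degree, consisting of $h$-compressible sets, that contains an infinite subset of each $X_i$.
\end{cor}

\begin{proof}
Let $\iota:\omega\to\omega$ be computable and take each value infinitely often. Apply Lemma~\ref{gw}(1) to $X_i$ and the events used in Theorem~\ref{law}, so that $\pi_0=16$. Choose $m_i$ larger than $|\sigma|$ for every exceptional pair $(\sigma,F)$. Let $G$ consist of the strings $\sigma$ such that
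\[
\#(\sigma\restrict(m+1))\in X_{\iota(m)}\qquad\text{whenever }m_{\iota(m)}\le m<|\sigma|.
\]
This tree is $16$-thick. Let $g\in[G]$ be given by Theorem~\ref{basis}. For each $i$, the set $\{\#(g\restrict(m+1)):\iota(m)=i,\ m\ge m_i\}$ is an infinite subset of $X_i$ and is Turing equivalent to $g$.
\end{proof}

No independence between the sets $X_i$ is assumed. For instance, they may list all arithmetical 1-random sets.

Recall that $f$ is $\DNR$ relative to an oracle $A$ if $f(e)\ne\varphi^A_e(e)$ whenever the latter is defined. The initial segments of such functions form a $2$-thick tree, since each node loses at most one child. So Theorem~\ref{basis} also gives the following strengthening of the minimal degree theorem of \cite{KM}.

\begin{cor}
For every oracle $A$ and order function $h$, some function that is $\DNR$ relative to $A$ is $h$-compressible and of minimal degree.
\end{cor}

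In the other direction, no choice of $A$ guarantees that such a function computes a subset of a given random set.

\begin{prop}\label{nodnr}
Let $X$ be 1-random. Almost every oracle computes no infinite subset of $X$. Consequently, for every $A$, some function that is $\DNR$ relative to $A$ computes no infinite subset of $X$.
\end{prop}

\begin{proof}
Suppose the first claim fails. Then there are a rational $\varepsilon>0$ and an oracle machine that, with probability greater than $\varepsilon$, lists infinitely many distinct numbers, all in $X$. Let $\mc V_k$ be the class of sets $W$ such that, with probability greater than $\varepsilon$, the machine lists at least $k$ distinct numbers and the first $k$ of these lie in $W$. The classes $\mc V_k$ are uniformly $\Sigma^0_1$. By Fubini's theorem and Markov's inequality, $\mc V_k$ has measure at most $2^{-k}/\varepsilon$. Since $X\in\bigcap_k\mc V_k$, this contradicts randomness.

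For the second claim, note that almost every oracle computes a function that is $\DNR$ relative to $A$: choose its value at $e$ at random below $2^e$, and correct the finitely many errors.
\end{proof}

Some hypothesis beyond largeness is needed in Theorem~\ref{law}. We use a theorem of Downey, Jockusch and Stob \cite{DJS}: if for every function $f\le_{wtt}0'$ some $Y$-computable function is not dominated by $f$, then $Y$ computes a 1-generic set.

\begin{prop}\label{fails}
There are a Kurtz random set and a set of density $1/2$, each with the following property. Every infinite subset of the set or of its complement has nonminimal degree and computes a set of effective packing dimension $1$.
\end{prop}

\begin{proof}
Let $f^*$ dominate all functions $f\le_{wtt}0'$. A sufficiently Cohen generic set $B$ is Kurtz random, and neither the increasing enumeration of $B$ nor that of its complement is dominated by $f^*$. The same is then true of the increasing enumeration of any infinite subset of $B$ or of its complement. So each such subset computes a 1-generic set. A 1-generic set has effective packing dimension $1$, and its two halves are Turing incomparable (see \cite{DH}).

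The set $\{2n:n\in B\}\cup\{2n+1:n\notin B\}$ has density $1/2$. Any infinite subset of it or of its complement computes an infinite subset of $B$ or of the complement of $B$.
\end{proof}

Thus the Law of Minimal Subsets holds for Martin-L\"of randomness and fails for Kurtz randomness. Our proof does not settle the notions in between, because the searches in Lemma~\ref{transfer} have no computable time bound. Also, the subset we construct depends on $h$.

\begin{que}
Does every Schnorr random set, or every computably random set, have an infinite subset of minimal degree?
\end{que}

\begin{que}
Does every 1-random set have an infinite subset that is $h$-compressible for all order functions $h$ simultaneously?
\end{que}

\end{document}
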